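\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\title{A short proof of strong dissipativity and well-posedness for
quasi-linear equations with generalized time-fractional derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
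\maketitle

\begin{abstract}
In this paper a short proof is given of the theorem of Liu, R\"ockner and
da Silva on the unique solvability of
\[
 \frac{d}{dt}\big(k*(u-u_0)\big)(t)+A(t,u(t))=f(t),\quad 0<t<T,
\]
where $A$ is weakly monotone on a Gelfand triple and the kernel $k$ is
nonnegative and non-increasing. Flattening $k$ near the origin turns the time
derivative into a positive mixture of backward differences. Strong dissipativity
then comes from the Cauchy--Schwarz inequality, and existence from the
Browder--Minty theorem. The argument also improves the dissipativity constant,
weakens the condition on $k$ to a sharp one, and describes the solution space
explicitly.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
 \partial_t^{*k}(u-u_0)+A(t,u(t))=f(t)\quad\text{for a.e. }t\in(0,T)
\end{equation}
on a Gelfand triple $V\subseteq H\subseteq V^*$. Here
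$A(t,\cdot)\colon V\to V^*$ is nonlinear and weakly monotone, and
\[
 \partial_t^{*k}v:=\frac{d}{dt}(k*v),\qquad (k*v)(t):=\int_0^tk(t-s)v(s)\dd s .
\]
The choice $k(t)=t^{-\beta}/\Gamma(1-\beta)$ gives the Caputo derivative. For
this kernel and monotone $A$, equation \eqref{eq:main} was solved by Liu,
R\"ockner and da Silva in \cite{LRS18}. In \cite[Theorems 2.1 and 2.2]{LRS21}
they proved that $-\partial_t^{*k}$ is strongly dissipative in exponentially
weighted spaces for general $k$, and deduced existence and uniqueness for weakly
monotone $A$. Their result covers time-fractional porous medium, fast diffusion
and $p$-Laplace equations. Our aim is a simpler proof of these two theorems (see
Theorems \ref{thm:1} and \ref{thm:2} below).

We first describe the method and compare it with the original one. In
\cite{LRS21} the time derivative is identified with the generator of a
subordinated semigroup, by Fourier analysis and two operator core arguments. The
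monotone equation is then solved by a perturbation theorem, whose proof uses
Yosida approximations, dual resolvents and pseudo-monotone operators. A fixed
point argument finally reaches the weakly monotone case.

None of these steps is needed here. Write $k(t)=M((t,\infty))$ with a measure
$M$. If $k$ is made constant on $(0,1/n]$, then $\partial_t^{*k}$ becomes the
bounded operator
\[
 L_nv(t)=\int_{(1/n,\infty)}\big(v(t)-v(t-s)\big)\,M(\mathrm ds).
\]
With the weight $e^{-\gamma t}$ a delay by $s$ has $L^2$-norm at most
$e^{-\gamma s/2}$, so $L_n$ is strongly monotone. For large $\gamma$ and $n$ this
compensates the lack of monotonicity of $A$, and the Browder--Minty theorem
solves the equation with $L_n$ directly. Averaging in time over short intervals
justifies the limit $n\to\infty$. Thus the proof of dissipativity and of unique
solvability on $(0,T)$ consists of Lemmas \ref{lem:closed} and
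\ref{lem:average} and Proposition \ref{prop:core}. The subordinator of
\cite{LRS21} appears only afterwards, to match the solution space and the
regularity assertions of that paper.

The ingredients have a long history. Truncated difference integrals are the
classical way to define Marchaud derivatives \cite{SKM93}; for general kernels
and linear equations see \cite{DTZ}. Gripenberg \cite{Gr85} approximated $k$ by
bounded kernels in Volterra equations with an accretive operator. Exponential
weights as a source of strict monotonicity are central to the work of Picard,
Trostorff and Waurick \cite{PTW}, and in the present setting they were used in
\cite{LRS21}. The time averages are Steklov's, and the identification of the
nonlinear limit is Minty's trick, as used by Lions \cite{Li69} for sums of a
linear and a monotone operator. The usual regularization in the variational
theory is by Yosida kernels, which are defined through an auxiliary Volterra
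equation; see Zacher \cite{Za09} and, recently, Ignat \cite{Ig26}. Our
contribution is to show that plain truncation suffices for the full result of
\cite{LRS21}.

Section \ref{sec:2} contains the statements. Theorem \ref{thm:1} is proved in
Section \ref{sec:3} and Theorem \ref{thm:2} in Section \ref{sec:4}. Additive
noise is treated in Section \ref{sec:5}. Section \ref{sec:6} gives two examples
concerning the sharpness of the hypotheses.

\section{Framework and main results}\label{sec:2}

Let $H$ be a real separable Hilbert space and $V$ a reflexive Banach space,
continuously and densely embedded in $H$. Then $V\subseteq H\subseteq V^*$, and
$V$ and $V^*$ are separable. Functions of time are extended by zero to $t<0$.
The conditions on the kernel are:
\begin{itemize}[leftmargin=1.5cm]
\item[(k)] $k\in L^1_{\rm loc}([0,\infty))$ is nonnegative, non-increasing and
right continuous, and $k(t)\to0$ as $t\to\infty$.
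\item[($\tilde{\rm k}$)] $\tilde k*k=1$ a.e.\ for some nonnegative
$\tilde k\in L^1_{\rm loc}([0,\infty))$.
\end{itemize}
We always assume (k). Let $M$ be the measure on $(0,\infty)$ with
$M((t,\infty))=k(t)$. By Fubini's theorem,
$\int\min(1,s)\,M(\mathrm ds)=\int_0^1k<\infty$ and
\begin{equation}\label{eq:psi}
 \psi(\lambda):=\int_{(0,\infty)}(1-e^{-\lambda s})\,M(\mathrm ds)
 =\lambda\hat k(\lambda),\qquad\lambda>0,
\end{equation}
where a hat denotes the Laplace transform. As $\lambda\uparrow\infty$,
$\psi(\lambda)$ increases to $k(0+)\in[0,\infty]$.

Let $A\colon[0,\infty)\times V\to V^*$ be Borel measurable. Assume that there are
$\alpha>1$, $\delta>0$, $C_1,C_2\ge0$ and $g\in L^1(0,\infty)$ such that, with
$\alpha':=\alpha/(\alpha-1)$, for all $t\ge0$ and $x,y,w\in V$:
\begin{enumerate}[label=(H\arabic*),leftmargin=1.5cm]
\item $s\mapsto{}_{V^*}\la A(t,x+sy),w\ra_V$ is continuous on $\R$;
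\item ${}_{V^*}\la A(t,x)-A(t,y),x-y\ra_V\ge-C_1\|x-y\|_H^2$;
\item ${}_{V^*}\la A(t,x),x\ra_V\ge\delta\|x\|_V^\alpha-C_2\|x\|_H^2-g(t)$;
\item $\|A(t,x)\|_{V^*}^{\alpha'}\le g(t)+C_2(\|x\|_V^\alpha+\|x\|_H^2)$.
\end{enumerate}
We write $(\cA u)(t):=A(t,u(t))$. For $0<T\le\infty$ put
\[
 \cH_T=L^2(0,T;H),\quad \cV_T=L^\alpha(0,T;V)\cap\cH_T,\quad
 \cV_T^*=L^{\alpha'}(0,T;V^*)+\cH_T ,
\]
with the usual maximum and infimum norms. The index is omitted when $T=\infty$.
The space $\cV_T$ is separable and reflexive, with dual $\cV_T^*$. For
$\gamma>0$ let
\[
 \la w,v\ra_\gamma:=\int_0^T{}_{V^*}\la w(t),v(t)\ra_V\,e^{-\gamma t}\dd t,\qquad
 \|v\|_\gamma^2:=\int_0^T\|v(t)\|_H^2\,e^{-\gamma t}\dd t .
\]
If $T<\infty$, this pairing also identifies $\cV_T^*$ with the dual of $\cV_T$,
and $\|\cdot\|_\gamma$ is an equivalent norm on $\cH_T$.

We consider $\partial_t^{*k}$ on its natural domain
\[
 D_T:=\{v\in\cV_T:\ k*v=1*w\text{ a.e.\ on }(0,T)\text{ for some }w\in\cV_T^*\},
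\]
and write $Lv:=w=\partial_t^{*k}v$. Both $D_T$ and $L$ are compatible with
restriction to shorter intervals.

The solution space of \cite{LRS21} is defined differently. There are
probability measures $\mu_t$ on $[0,\infty)$ with $\hat\mu_t=e^{-t\psi}$
\cite[Chapter 5]{SSV12}, and $U_t^kv:=\mu_t*v$ is a $C_0$-semigroup on $\cH$. Let
$(\Lambda^k,D(\Lambda^k,\cH))$ be its generator. Then $(\Lambda^k,\cF^k)$ denotes
the closure of $\Lambda^k\colon D(\Lambda^k,\cH)\cap\cV\to\cV^*$ as an operator
from $\cV$ to $\cV^*$. Closability will be part of our proof.

\begin{Theorem}\label{thm:1}
Assume {\rm(k)}.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cF^k=D_\infty$. For $v\in\cF^k$ we have $\Lambda^kv=-\partial_t^{*k}v$
and $k*v\in C([0,\infty);H)$.
\item For $0<T\le\infty$, $\gamma>0$ and $v\in D_T$,
\[
 \la\partial_t^{*k}v,v\ra_\gamma\ \ge\ \psi(\gamma/2)\|v\|_\gamma^2
 \ \ge\ \tfrac12\psi(\gamma)\|v\|_\gamma^2 .
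\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:2}
Assume {\rm(k)}, {\rm(H1)--(H4)} and $k(0+)>C_1$. Let $0<T<\infty$, $u_0\in V$
and $f\in\cV^*$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $\varphi\in L^\alpha(0,\infty)$ with $\varphi=1$ on $[0,T+1)$,
equation \eqref{eq:main} has a solution $u$ with $u-u_0\varphi\in\cF^k$. On
$[0,T]$ it is unique and independent of $\varphi$. In particular,
$u-u_0\varphi\in L^\alpha(0,\infty;V)$, and $k*(u-u_0\varphi)$ has a continuous
$H$-valued version. If
\begin{equation}\label{eq:f}
 f\in L^{\alpha'}(0,T;V^*)\qquad\text{(which is automatic for $\alpha\ge2$),}
\end{equation}
then $u$ can be chosen with
$\partial_t^{*k}(u-u_0\varphi)\in L^{\alpha'}(0,\infty;V^*)$.
\item If also {\rm($\tilde{\rm k}$)} holds, then
\[
 u=u_0-\tilde k*\cA u+\tilde k*f\quad\text{a.e.\ on }[0,T].
\]
If moreover $\tilde k\in L^\alpha_{\rm loc}([0,\infty))$ and \eqref{eq:f} holds,
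then $u$ has a continuous $V^*$-valued version on $[0,T]$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
(i) In \cite{LRS21} the dissipativity constant is $\frac12\psi(\gamma)$, and the
hypothesis is $\psi(\gamma)>2C_1$ for some $\gamma$, that is, $k(0+)>2C_1$. Our
weaker hypothesis cannot be relaxed to $k(0+)\ge C_1$ (Example \ref{ex:1}).

(ii) Equation \eqref{eq:main} does not constrain $u$ after time $T$. So
uniqueness can only refer to $[0,T]$, and the continuation of $u$ depends on
$\varphi$, as it does in the construction of \cite{LRS21}.

(iii) The two regularity assertions for which we require \eqref{eq:f} are stated
in \cite{LRS21} without it. For $\alpha\ge2$ this makes no difference. For
$\alpha<2$ both can fail without \eqref{eq:f} (Example \ref{ex:2}).
\end{Remark}

For the stochastic equation let $k_1,k_2$ satisfy (k), let $k_1$ satisfy
($\tilde{\rm k}$), and let $\tilde k_1*k_2\in L^2_{\rm loc}([0,\infty))$. Let $W$
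be a cylindrical Wiener process on a separable Hilbert space $U$, with respect
to a normal filtration $(\mathcal G_t)$, and let
$B\in L^\infty(0,T;L_{HS}(U;H))$. Put
\[
 F(t):=\int_0^t(\tilde k_1*k_2)(t-s)B(s)\dd W(s)\quad(t\le T),\qquad
 F(t):=0\quad(t>T).
\]

\begin{Corollary}\label{cor:3}
Assume {\rm(H1)--(H4)} and $F\in L^\alpha(0,T;V)$ a.s. Let $x_0\in V$, and let
$\varphi$ be as above. Then there is an adapted process $X$, unique on $[0,T]$ up
to null sets, such that a.s.\ $X-F-x_0\varphi\in\cF^{k_1}$ and
\[
 \partial_t^{*k_1}(X-F-x_0\varphi)+\cA X=0\quad\text{a.e.\ on }[0,T].
\]
It satisfies $X=x_0-\tilde k_1*\cA X+F$ a.e.\ on $[0,T]$, a.s.
\end{Corollary}

In \cite[Theorem 2.3]{LRS21} only $F\in V$ a.e.\ is listed as a hypothesis, but
integrability is needed for the shift by $F$. For instance, if $V$ is a Hilbert
space, $\alpha=2$ and $A$ is the Riesz map of $V$, the conclusion itself implies
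$F\in L^2(0,T;V)$.

\section{Generalized time-fractional derivatives as limits of bounded operators
and their strong dissipativity}\label{sec:3}

In this section $0<T\le\infty$. The shifts $U_sv:=v(\cdot-s)$, $s\ge0$, are
strongly continuous contractions on $L^p(0,T;E)$ for every $1\le p<\infty$ and
every Banach space $E$, hence on $\cV_T$, $\cH_T$ and $\cV_T^*$. Define
\[
 L_nv:=\int_{(1/n,\infty)}(v-U_sv)\,M(\mathrm ds),\qquad
 k_n(t):=k(\max(t,1/n)).
\]
Since $M((1/n,\infty))<\infty$, the operator $L_n$ is bounded on $\cH_T$.
Integrating the identity $1*(v-U_sv)=\mathbf 1_{[0,s)}*v$ over $s>1/n$ gives
\begin{equation}\label{eq:kn}
 1*L_nv=k_n*v .
\end{equation}
Since $\|U_sv\|_\gamma\le e^{-\gamma s/2}\|v\|_\gamma$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:cn}
 \la L_nv,v\ra_\gamma\ge c_n\|v\|_\gamma^2,\qquad
 c_n:=\int_{(1/n,\infty)}(1-e^{-\gamma s/2})\,M(\mathrm ds)\ \uparrow\ \psi(\gamma/2).
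\end{equation}

\begin{Lemma}\label{lem:closed}
If $v_n\wto v$ in $\cV_T$ and $L_nv_n\wto w$ in $\cV_T^*$ along some sequence
$n\to\infty$, then $v\in D_T$ and $Lv=w$. The same holds with $Lv_n$ in place of
$L_nv_n$ when $v_n\in D_T$; in particular, $L$ is closed.
\end{Lemma}

\begin{proof}
Let $S\le T$ be finite. Convolution with $k$ and convolution with $1$ are
bounded, hence weakly continuous, on $L^1(0,S;V^*)$. Moreover
$\|k-k_n\|_{L^1}\le\int_0^{1/n}k\to0$. So we may pass to the weak limit in
$k_n*v_n=1*L_nv_n$, or in $k*v_n=1*Lv_n$, and obtain $k*v=1*w$ on $(0,S)$.
\end{proof}

The Steklov averages $J_h:=\frac1h\int_0^hU_s\dd s$ converge strongly to the
identity on $\cV_T$ and on $\cV_T^*$ as $h\downarrow0$.

\begin{Lemma}\label{lem:average}
Let $v\in D_T$. Then $J_hv\in D_T$, $LJ_hv\in\cH_T$, and
\[
 L_nJ_hv\xrightarrow[n\to\infty]{}LJ_hv\ \text{ in }\cH_T,\qquad
 LJ_hv\xrightarrow[h\downarrow0]{}Lv\ \text{ in }\cV_T^* .
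\]
\end{Lemma}

\begin{proof}
The operator $(I-U_s)J_h=\frac1h\big(\int_0^h-\int_s^{s+h}\big)U_r\dd r$ has norm
at most $2\min(1,s/h)$ on $\cH_T$, and this bound is $M$-integrable. Hence
$L_nJ_hv$ converges in $\cH_T$, and by Lemma \ref{lem:closed} its limit is
$LJ_hv$. Since $J_h$ is a convolution, $k*J_hv=1*J_hLv$. Thus
$LJ_hv=J_hLv\to Lv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
By Lemma \ref{lem:average} and \eqref{eq:cn},
\[
 \la Lv,v\ra_\gamma=\lim_{h\downarrow0}\lim_{n\to\infty}\la L_nJ_hv,J_hv\ra_\gamma
 \ge\psi(\gamma/2)\|v\|_\gamma^2 .
\]
The second inequality follows from $1-e^{-2x}\le2(1-e^{-x})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
Let $v,w\in\cH$. By \eqref{eq:psi} and uniqueness of Laplace transforms,
$k*v=1*w$ is equivalent to $\hat w=\psi\hat v$. This is in turn equivalent to
$v\in D(\Lambda^k,\cH)$ and $\Lambda^kv=-w$. Indeed, if $v\in D(\Lambda^k,\cH)$,
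differentiating $\widehat{U_t^kv}=e^{-t\psi}\hat v$ at $t=0$ gives
$\widehat{\Lambda^kv}=-\psi\hat v$. Conversely, if $\hat w=\psi\hat v$, then
$v-U_t^kv=\int_0^tU_s^kw\dd s$, because both sides have the transform
$(1-e^{-t\psi})\hat v$; now divide by $t$ and let $t\downarrow0$.

So the graph of $-\Lambda^k$ on $D(\Lambda^k,\cH)\cap\cV$ is
$\{(v,Lv):v\in D_\infty,\ Lv\in\cH\}$. By Lemma \ref{lem:average} this set is
dense in the graph of $L$, which is closed by Lemma \ref{lem:closed}. Hence
$\cF^k=D_\infty$ and $\Lambda^k=-L$.

Finally, let $v\in D_\infty$, $T<\infty$ and $y:=k*v$. Then $y\in\cV_T$, and the
functions $J_hy=1*J_hLv$ vanish at $0$ and are absolutely continuous in $H$,
their derivatives being $(y-U_hy)/h$. Therefore
\[
 \sup_{[0,T]}\|J_hy-J_ry\|_H^2\le2\|J_hLv-J_rLv\|_{\cV_T^*}\|J_hy-J_ry\|_{\cV_T}
 \to0\qquad(h,r\downarrow0),
\]
so $y$ has a version in $C([0,T];H)$.
\end{proof}

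\section{Proof of existence and uniqueness: the deterministic case}\label{sec:4}

The only existence result we use is the Browder--Minty theorem
\cite[Theorem 26.A]{Z90}: \emph{if $Y$ is a real separable reflexive Banach space
and $N\colon Y\to Y^*$ is monotone and hemicontinuous, with
$\la Ny,y\ra/\|y\|\to\infty$ as $\|y\|\to\infty$, then $N$ is surjective.}

\begin{Proposition}\label{prop:core}
Assume {\rm(k)}, {\rm(H1)--(H4)} and $k(0+)>C_1$. Let $T<\infty$, $z\in\cV_T$ and
$f\in\cV_T^*$. Then there is exactly one $v\in D_T$ with
\[
 Lv+\cA(z+v)=f .
\]
Moreover, there are $v_n\wto v$ in $\cV_T$ with $L_nv_n\wto Lv$ in $\cV_T^*$,
along a sequence $n\to\infty$.
\end{Proposition}

\begin{proof}
Choose $\gamma,\varepsilon>0$ with $\psi(\gamma/2)>C_1+\varepsilon$, and consider
only those $n$ with $c_n\ge C_1+\varepsilon$. Write $\la\cdot,\cdot\ra$ for
$\la\cdot,\cdot\ra_\gamma$, and put
\[
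 K:=L-C_1,\qquad K_n:=L_n-C_1,\qquad Gv:=\cA(z+v)+C_1v .
\]
The equation reads $Kv+Gv=f$. By Theorem \ref{thm:1}(ii) and \eqref{eq:cn},
\begin{equation}\label{eq:K}
 \la Kv,v\ra\ge\varepsilon\|v\|_\gamma^2\quad(v\in D_T),\qquad
 \la K_nv,v\ra\ge\varepsilon\|v\|_\gamma^2\quad(v\in\cV_T).
\end{equation}
The map $G\colon\cV_T\to\cV_T^*$ is monotone by (H2), bounded on bounded sets by
(H4), and hemicontinuous by (H1), (H4) and dominated convergence. If $v_1,v_2$
are solutions, testing the difference of the equations with $v_1-v_2$ gives
$\varepsilon\|v_1-v_2\|_\gamma^2\le0$. This proves uniqueness.

\smallskip\noindent\textbf{Step 1: the truncated equation.}
By (H3), (H4) and Young's inequality,
\[
 {}_{V^*}\la A(t,x),x-y\ra_V\ge\tfrac\delta2\|x\|_V^\alpha
 -C\big(g(t)+\|x\|_H^2+\|y\|_V^\alpha\big),\qquad x,y\in V.
\]
We use this with $x=z(t)+v(t)$ and $y=z(t)$. We also use
$\la Gv,v\ra\ge\la G0,v\ra$. With \eqref{eq:K}, these give the two bounds
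\begin{align*}
 \la K_nv+Gv,v\ra&\ge\delta'\|v\|_{L^\alpha(0,T;V)}^\alpha-C(1+\|v\|_\gamma^2),\\
 \la K_nv+Gv,v\ra&\ge\varepsilon\|v\|_\gamma^2-C\|v\|_{\cV_T},
\end{align*}
where $\delta'>0$. Adding $(C+1)/\varepsilon$ times the second to the first
yields
\begin{equation}\label{eq:coercive}
 \la K_nv+Gv,v\ra\ge\kappa\|v\|_{\cV_T}^{\min(\alpha,2)}-C'(1+\|v\|_{\cV_T}).
\end{equation}
The constants $\kappa>0$ and $C'$ are independent of $n$ and uniform for $z$ in
bounded sets. By the Browder--Minty theorem there is $v_n\in\cV_T$ with
\begin{equation}\label{eq:approx}
 K_nv_n+Gv_n=f ,
\end{equation}
and by \eqref{eq:coercive} the sequence $(v_n)$ is bounded.

\smallskip\noindent\textbf{Step 2: the limit.}
Along a subsequence, $v_n\wto v$ in $\cV_T$ and $Gv_n\wto\chi$ in $\cV_T^*$. By
\eqref{eq:approx} and Lemma \ref{lem:closed}, $v\in D_T$, $L_nv_n\wto Lv$ and
$Kv+\chi=f$. It remains to show that $\chi=Gv$. Let $y\in\cV_T$ and $v^h:=J_hv$.
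By monotonicity and \eqref{eq:approx},
\begin{align*}
 0&\le\la K_n(v_n-v^h),v_n-v^h\ra+\la Gv_n-Gy,v_n-y\ra\\
 &=\la f,v_n\ra-\la K_nv_n,v^h\ra-\la K_nv^h,v_n-v^h\ra
   -\la Gv_n,y\ra-\la Gy,v_n-y\ra .
\end{align*}
Every term in the last line converges, since $K_nv^h\to Kv^h$ strongly by Lemma
\ref{lem:average}. Inserting $f=Kv+\chi$ in the limit, we get
\[
 0\le\la K(v-v^h),v-v^h\ra+\la\chi-Gy,v-y\ra .
\]
The first term vanishes as $h\downarrow0$, again by Lemma \ref{lem:average}. Now
take $y=v-sx$ with $x\in\cV_T$, divide by $s$ and let $s\downarrow0$. This gives
$\la\chi-Gv,x\ra\ge0$ for all $x$, so $\chi=Gv$.
\end{proof}

What is left is to continue the solution to the half-line, where $\cF^k$ is
defined, and to read off its regularity.

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
If $u$ is a solution with $u-u_0\varphi\in\cF^k=D_\infty$, then the restriction
of $u-u_0$ to $(0,T)$ is the solution in Proposition \ref{prop:core} for
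$z\equiv u_0$. This gives uniqueness and independence of $\varphi$.

For existence, apply Proposition \ref{prop:core} on $(0,T+1)$ with $z\equiv u_0$
and right-hand side $f\mathbf 1_{(0,T)}$. Extend $v$, $v_n$ and $Lv$ by zero, and
let $\eta(t):=\min(1,(T+1-t)^+)$. On $(0,\infty)$ we have
\[
 L_n(\eta v_n)=\eta L_nv_n+R_nv_n,\qquad
 R_ny:=\int_{(1/n,\infty)}\big(\eta-\eta(\cdot-s)\big)U_sy\,M(\mathrm ds).
\]
Since $|\eta-\eta(\cdot-s)|\le\min(1,s)$, the $R_n$ converge in operator norm to
a bounded operator $R$, both on $\cH$ and on $L^{\alpha'}(0,\infty;V^*)$. By
Lemma \ref{lem:closed},
\begin{equation}\label{eq:cutoff}
 \eta v\in D_\infty=\cF^k,\qquad L(\eta v)=\eta Lv+Rv .
\end{equation}
As $\eta=\varphi=1$ on $[0,T]$, the function $u:=\eta v+u_0\varphi$ solves
\eqref{eq:main}. The continuity of $k*(u-u_0\varphi)$ is part of Theorem
\ref{thm:1}(i).

Now assume \eqref{eq:f}. The equation and (H4) give
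$Lv\in L^{\alpha'}(0,T+1;V^*)$. The measure $\rho:=\int_0^\infty\mu_t\dd t$ has
Laplace transform $1/\psi<\infty$, so it is locally finite and $\rho*k=1$.
Convolving $k*v=1*Lv$ with $\rho$ and differentiating, we obtain
\begin{equation}\label{eq:rho}
 v=\rho*Lv\quad\text{on }(0,T+1).
\end{equation}
Hence $v\in L^{\alpha'}(0,T+1;V^*)$, and \eqref{eq:cutoff} shows that
$L(\eta v)\in L^{\alpha'}(0,\infty;V^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
The derivation of \eqref{eq:rho} works with $\tilde k$ in place of $\rho$, and
gives $u-u_0=\tilde k*(f-\cA u)$ on $(0,T)$. The last assertion holds because the
convolution of an $L^\alpha$-function with an $L^{\alpha'}$-function is
continuous.
\end{proof}

\section{The stochastic case}\label{sec:5}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Take $k=k_1$. Condition ($\tilde{\rm k}$) forces $k(0+)=\infty$, since
$1\le k(0+)\int_0^t\tilde k$ for a.e.\ $t>0$. By the It\^o isometry and the
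hypothesis, $z:=x_0+F\in\cV_{T+1}$ a.s. Apply Proposition \ref{prop:core}
pathwise on $(0,T+1)$ with $f=0$, and put $X:=\eta v+F+x_0\varphi$. As in
Section \ref{sec:4}, this gives all assertions except adaptedness.

For fixed $t\le T+1$ the solution map $z\mapsto v$ is continuous from $\cV_t$ to
$\cH_t$. Indeed, let $z_1,z_2$ lie in a bounded set. By \eqref{eq:coercive} the
solutions $v_i$, and hence $a_i:=\cA(z_i+v_i)$, are bounded. With $d=v_1-v_2$ and
$e=z_1-z_2$, Theorem \ref{thm:1}(ii) and (H2) give
\[
 \psi(\gamma/2)\|d\|_\gamma^2\le-\la a_1-a_2,d\ra_\gamma
 \le C_1\|d+e\|_\gamma^2+C\|e\|_{\cV_t}.
\]
Choosing $\psi(\gamma/2)>C_1$, we see that $d\to0$ in $\cH_t$ as $e\to0$ in
$\cV_t$.

By uniqueness, $v|_{(0,t)}$ is the image under this map of the
$\mathcal G_t$-measurable random element $z|_{(0,t)}$. So the continuous
processes $J_{1/m}v$ are adapted. Their pointwise limit in $H$ as $m\to\infty$,
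set to zero where it does not exist, is a progressively measurable version of
$v$ by Lebesgue's differentiation theorem.
\end{proof}

\section{Examples}\label{sec:6}

The kernels and the quasi-linear equations of \cite[Sections 6 and 7]{LRS21} are
covered just as in that paper. We add two scalar examples, with $V=H=\R$ and
$u_0=0$.

\begin{Example}[The condition $k(0+)>C_1$]\label{ex:1}
Let $k=\mathbf 1_{[0,1)}$, $A(t,x)=-x$ and $\alpha=2$. Then (H1)--(H4) hold with
$C_1=1=k(0+)$. On $(0,1)$ we have $\partial_t^{*k}u=u$, so for $T=1$ equation
\eqref{eq:main} reads $0=f$. Existence fails for $f\ne0$, and uniqueness fails
for $f=0$.
\end{Example}

\begin{Example}[Condition \eqref{eq:f}]\label{ex:2}
Let $A(t,x)=x^{1/3}$, $\alpha=4/3$ and $k(t)=t^{-1/3}/\Gamma(2/3)$. Then
$\alpha'=4$ and $\tilde k(t)=t^{-2/3}/\Gamma(1/3)$ belongs to
$L^\alpha_{\rm loc}([0,\infty))$. The function $u(t)=t^{-1/12}$ lies in $D_T$,
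with $Lu=ct^{-5/12}$ for some $c>0$. It is therefore the solution for
\[
 f:=(Lu+u^{1/3})\mathbf 1_{(0,T)}\in\cH\subseteq\cV^* .
\]
However, $Lu\notin L^{\alpha'}(0,T)$, and $u$ has no continuous version on
$[0,T]$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{DTZ} Q.~Du, L.~Toniazzi and Z.~Zhou, \emph{Stochastic representation of
solution to nonlocal-in-time diffusion}, arXiv:1810.08788.

\bibitem{Gr85} G.~Gripenberg, \emph{Volterra integro-differential equations with
accretive nonlinearity}, J. Differential Equations \textbf{60} (1985), 57--79.

\bibitem{Ig26} L.~I.~Ignat, \emph{Energy methods and optimal decay for
time-fractional equations}, arXiv:2611.07185.

\bibitem{Li69} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{LRS18} W.~Liu, M.~R\"ockner and J.~L.~da Silva, \emph{Quasi-linear
(stochastic) partial differential equations with time-fractional derivatives},
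SIAM J. Math. Anal. \textbf{50} (2018), 2588--2607.

\bibitem{LRS21} W.~Liu, M.~R\"ockner and J.~L.~da Silva, \emph{Strong
dissipativity of generalized time-fractional derivatives and quasi-linear
(stochastic) partial differential equations}, J. Funct. Anal. \textbf{281}
(2021), 109135; arXiv:1908.03959.

\bibitem{PTW} R.~Picard, S.~Trostorff and M.~Waurick, \emph{Well-posedness via
monotonicity. An overview}, arXiv:1401.5294.

\bibitem{SKM93} S.~G.~Samko, A.~A.~Kilbas and O.~I.~Marichev, \emph{Fractional
Integrals and Derivatives}, Gordon and Breach, 1993.

\bibitem{SSV12} R.~L.~Schilling, R.~Song and Z.~Vondra\v cek, \emph{Bernstein
Functions}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{Za09} R.~Zacher, \emph{Weak solutions of abstract evolutionary
integro-differential equations in Hilbert spaces}, Funkcial. Ekvac. \textbf{52}
(2009), 1--18.

\bibitem{Z90} E.~Zeidler, \emph{Nonlinear Functional Analysis and its
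Applications II/B: Nonlinear Monotone Operators}, Springer, New York, 1990.

\end{thebibliography}

\end{document}
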